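\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Wh}{\operatorname{Wh}}
\renewcommand{\Re}{\operatorname{Re}}
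\newcommand{\faPdc}{\fa_{P\C}^*}
\newcommand{\sN}{{}^*\!N}
\newcommand{\sn}{\mathrm n}
\newcommand{\inp}[2]{\langle #1,#2\rangle}

\title{Uniform temperedness of Whittaker integrals\\ by a convexity argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}

The Plancherel theorem for Whittaker functions on a real reductive group goes back to Harish-Chandra, whose manuscripts were published in \cite{HC}, and to Wallach \cite[Ch.~15]{W2}, whose proof was corrected and completed in \cite{W3}. In Harish-Chandra's approach, the Fourier transform is defined by integration against the Whittaker integrals $\Wh(P,\psi,\nu)$. These are initially defined for $\Re\nu$ strictly dominant, whereas the Plancherel formula involves imaginary $\nu$. One therefore needs a holomorphic continuation, with estimates that are tempered in the group variable and polynomial in $\nu$. Such uniformly tempered estimates were established by van den Ban \cite[Thm.~16.2]{B}, and applied by him in \cite{B2}.

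The proof in \cite{B} has two stages. First, a functional equation with rational coefficients is derived by projection along infinitesimal characters. Its apparent singularities are removed with Harish-Chandra's vanishing theorem for Whittaker distributions and a theorem of Hartogs type. The resulting moderate estimates are then improved, one simple root at a time, by an asymptotic analysis of differential equations. Related results are the tempered estimates for Jacquet integrals in \cite[\S 8]{W3}, which use the shift argument of \cite[\S 15.5]{W2}, and the bounds for families of Whittaker functions on quasi-split groups in \cite[\S 2.6]{BP}.

The purpose of this paper is to give a short proof of van den Ban's theorem, including the holomorphic continuation. It uses no distributions, no asymptotic expansions and no representation theory of the Levi component. Apart from standard structure theory, we quote only the Gindikin--Karpelevich formula and the maximum principle for a strip.

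To state the result, let $G=KAN_0$ be a group of the Harish-Chandra class, $H:G\to\fa$ its Iwasawa projection, $\chi$ a regular unitary character of $N_0$, and $P=M_PA_PN_P$ a standard parabolic subgroup. Let $\psi$ belong to the finite dimensional space $\cA_{2,P}$ of spherical Whittaker Schwartz functions on $M_P$ attached to the discrete series. Theorem \ref{t:main} asserts that $\Wh(P,\psi,\nu)$ is entire in $\nu\in\faPdc$, and that for every $r>0$ and $u\in U(\fg)$ there are constants $C,N$ such that
\[
\|L_u\Wh(P,\psi,\nu)(x)\|\le C\|\psi\|\,(1+|\nu|)^N(1+|H(x)|)^{d}\,e^{-\rho H(x)+s|\Re\nu||H(x)|}
\]
for $x\in G$ and $|\Re\nu|\le r$. This is somewhat stronger than the result of \cite{B}, where $r$ is a sufficiently small number. Moreover, the constants $d$ and $s$ depend on neither $r$ nor $u$, and the proof applies to every spherical Schwartz function $\psi$.

The paper is organized as follows. In Section \ref{s:int} we introduce integrals $W(f,\nu)$, of which the components of the Whittaker integral are examples. In the domain of convergence, the Gindikin--Karpelevich formula gives an estimate of the desired type, with a constant that grows polynomially as $\nu$ approaches the boundary.

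Section \ref{s:gen} is algebraic. We show that a $\fg$-module on which $\fn_0$ acts locally nilpotently, up to the regular character, is generated by its Whittaker vectors. This fact is due to Kostant \cite{K} and Lynch \cite{L}; see also Skryabin \cite{S}. We include a short proof by leading terms.

In Section \ref{s:fe} we deduce a functional equation, which expresses $W(f,\nu)$ in terms of integrals with parameter $\nu+4\rho_P$. The idea of obtaining such a shift from the Kostant--Lynch theory and a finite dimensional representation is due to Wallach \cite{W1}, \cite[Ch.~15]{W2}. He works with modules of distributions and determines their Whittaker vectors by Bruhat theory. We use instead a module of convergent integrals, whose Whittaker vectors can be found with a cut-off function. The coefficients of the equation are polynomial in $\nu$ by construction, so there are no singularities to remove. For a different continuation by integration by parts, in the case of ${\rm GL}(n,\R)$, see \cite{Kim}.

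In Section \ref{s:temp} we obtain the uniformly tempered estimates. Each application of the functional equation loses a factor $e^{b|H(x)|}$. By the three lines theorem, a fraction $t$ of a step loses only $e^{tb|H(x)|}$. To reach imaginary $\nu$ it suffices to take $t$ of size $(1+|H(x)|)^{-1}$, and then the loss is bounded. Convexity arguments of this kind are classical; for the Whittaker function of one variable, one appears in \cite{Bu}.

The main theorem follows in Section \ref{s:main}. Section \ref{s:jac}, which is not needed for it, records the corresponding estimates for Jacquet integrals of smooth vectors.

\section{A family of integrals}\label{s:int}

Let $G$ be a real reductive group of the Harish-Chandra class, with Iwasawa decomposition $G=KAN_0$ and Cartan involution $\theta$. We write $H(kan)=\log a$. Let $\Delta$ be the set of simple roots of $\fa$ in $\fn_0$, and $\rho$ half the sum of the positive roots, counted with multiplicities. We fix an invariant symmetric form $B$ on $\fg$ for which $-B(\,\cdot\,,\theta\,\cdot\,)$ is an inner product; it determines the norms on $\fa$ and $\fa_\C^*$.

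The unitary character $\chi$ of $N_0$ is assumed to be regular: its derivative $\chi_*$ is non-zero on $\fg_\alpha$ for each $\alpha\in\Delta$. The space of smooth functions $g$ on $G$ with $g(xn)=\chi(n)^{-1}g(x)$ for $n\in N_0$ is denoted by $C^\infty(G/N_0:\chi)$.

Let $u\mapsto u^\vee$ be the canonical anti-automorphism of the complex enveloping algebra $U(\fg)$. The left and right regular representations are related by
\begin{equation}\label{e:LR}
R_ug(x)=L_{\Ad(x)u^\vee}\,g(x)\qquad(u\in U(\fg),\ g\in C^\infty(G)).
\end{equation}

We fix a standard parabolic subgroup $P=M_PA_PN_P$, with opposite $\bar P=M_PA_P\bar N_P$, and put $M_{1P}=M_PA_P$ and $\sN=N_0\cap M_P$. Elements of $\faPdc$ are extended by zero on $\fa\cap\fm_P$. Let $\Sigma_P$ be the set of roots of $\fa$ in $\fn_P$ and $\rho_P\in\fa_P^*$ half their sum with multiplicities. Then $\inp{\rho_P}{\alpha}>0$ for $\alpha\in\Sigma_P$.

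With $N'=\sN\bar N_P$ we have a second Iwasawa decomposition $G=KAN'$. We denote its projection by $H'$; its half sum of positive roots is $\rho'=\rho-2\rho_P$. For $\nu\in\faPdc$,
\begin{equation}\label{e:Hprime}
\nu H'(xma\bar n)=\nu H'(x)+\nu(\log a)\qquad(m\in M_P,\ a\in A_P,\ \bar n\in\bar N_P).
\end{equation}

\begin{defi}
Let $\cT$ be the space of functions $f\in C^\infty(G)$ such that
\begin{equation}\label{e:rule}
f(xna\bar n)=\chi(n)^{-1}a^{\rho_P}f(x)\qquad(n\in\sN,\ a\in A_P,\ \bar n\in\bar N_P)
\end{equation}
and such that, for every $u\in U(\fg)$,
\begin{equation}\label{e:norm}
\|f\|_u:=\sup_{x\in G}\,e^{\rho'H'(x)}|L_uf(x)|<\infty .
\end{equation}
These seminorms define the topology of $\cT$. For $\nu\in\faPdc$ we put $f_\nu=e^{\nu H'}f$.
\end{defi}

By \eqref{e:rule}, the supremum in \eqref{e:norm} may be taken over $KA$, or over $KM_P$. A finite sum $S(\nu)=\sum_iq_i(\nu)S_i$, with $q_i$ polynomial functions on $\faPdc$ and $S_i$ continuous endomorphisms of $\cT$, will be called a \emph{polynomial operator}. This class is stable under composition and under translation of $\nu$.

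\begin{lemma}\label{l:ops}
\ \par\nobreak
\begin{enumerate}
\item[\rm(a)] Multiplication by any $\vartheta\in C^\infty(G/\bar P)$ is a continuous endomorphism of $\cT$.
\item[\rm(b)] For $u\in U(\fg)$ there is a polynomial operator $S_u$ such that $L_u(f_\nu)=(S_u(\nu)f)_\nu$ for all $f$ and $\nu$.
\item[\rm(c)] Let $E\in U(\fm_{1P})$, and assume that $R_nR_Ef_\nu=\chi(n)^{-1}R_Ef_\nu$ for all $n\in\sN$ and all $f,\nu$. Then there is a polynomial operator $S$ such that $R_E(f_\nu)=(S(\nu)f)_\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (a) follows from the Leibniz rule and the compactness of $G/\bar P$. For (b) we may assume that $u=X\in\fg$. By \eqref{e:Hprime} the function $L_X(\nu H')$, which is linear in $\nu$, belongs to $C^\infty(G/\bar P)$. We may therefore take $S_X(\nu)=L_X+L_X(\nu H')$.

For (c), we use \eqref{e:Hprime} and \eqref{e:rule} to write $R_E(f_\nu)=\sum_iq_i(\nu)(R_{E_i}f)_\nu$, with $E_i\in U(\fm_P)$ and with linearly independent polynomials $q_i$. By this independence, each $R_{E_i}f$ transforms by $\chi^{-1}$ under $\sN$, and hence satisfies \eqref{e:rule}. It remains to show, for $F\in U(\fm_P)$ and $u\in U(\fg)$, that $a^{\rho'}|L_uR_Ff(ka)|$ is bounded on $K\times A$ by a continuous seminorm of $f$.

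We use a device familiar from the theory of Whittaker functions, cf.\ \cite[\S 5]{B}. The right action of $U({}^*\fn)$ on $f$ is by scalars. By the PBW theorem we may thus assume that $F$ has $\fa$-weight $-(\alpha_1+\dots+\alpha_j)$, with simple roots $\alpha_i$ occurring in ${}^*\fn$. Choose $X_i\in(\fg_{\alpha_i})_\C$ with $\chi_*(X_i)=-1$, and put $F_0=FX_1\cdots X_j$. Then $R_Ff=R_{F_0}f$, and $A$ centralizes $F_0$. By \eqref{e:LR},
\[
L_uR_Ff(ka)=L_{\Ad(k)F_0^\vee}L_uf(ka).
\]
Since $\Ad(K)F_0^\vee$ is a bounded subset of a finite dimensional space, the bound follows.
\end{proof}

Put
\[
\Omega=\{\nu\in\faPdc\mid \inp{\Re\nu}{\alpha}>0\ \text{ for all }\alpha\in\Sigma_P\}.
\]
For $\nu\in\Omega$, let $\delta(\nu)$ be the minimum of $1$ and the numbers $\inp{\Re\nu}{\alpha}$, $\alpha\in\Sigma_P$. Let $d$ be the number of indivisible roots in $\Sigma_P$.

We apply the Gindikin--Karpelevich formula \cite[Ch.~IV, \S 6]{He} to the decomposition $G=KAN'$ and the group $N_P=\theta(N')\cap N_0$. It asserts that for real $\lambda\in\Omega$ the following integral converges, with value
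\[
\mathbf c(\lambda):=\int_{N_P}e^{(\lambda-\rho')H'(n)}\,dn
=c_0\prod_\alpha\frac{2^{-z_\alpha}\,\Gamma(z_\alpha)}
{\Gamma\big(\frac12(\frac12m_\alpha+1+z_\alpha)\big)\,\Gamma\big(\frac12(\frac12m_\alpha+m_{2\alpha}+z_\alpha)\big)} .
\]
Here $c_0>0$ is a constant, $\alpha$ runs over the indivisible roots in $\Sigma_P$, $m_\alpha=\dim\fg_\alpha$ and $z_\alpha=\inp{\lambda}{\alpha}/\inp{\alpha}{\alpha}$. Each factor has a simple pole at $z_\alpha=0$ and is bounded for $z_\alpha\ge1$. Hence
\begin{equation}\label{e:GK}
\mathbf c(\lambda)\le C\,\delta(\lambda)^{-d}.
\end{equation}

For $f\in\cT$, $\nu\in\Omega$ and $x\in G$ we define
\[
W(f,\nu)(x)=\int_{N_P}\chi(n)f_\nu(xn)\,dn .
\]

\begin{lemma}\label{l:dom}
The integral converges absolutely and defines a holomorphic map $\nu\mapsto W(f,\nu)$ from $\Omega$ to $C^\infty(G/N_0:\chi)$. It satisfies
\begin{equation}\label{e:Lu}
L_uW(f,\nu)=W(S_u(\nu)f,\nu)\qquad(u\in U(\fg)).
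\end{equation}
There is a constant $C$ such that, for all $f\in\cT$, $\nu\in\Omega$ and $x\in G$,
\begin{equation}\label{e:dom}
|W(f,\nu)(x)|\le C\,\|f\|_1\,\delta(\nu)^{-d}\,e^{(\Re\nu-\rho)H(x)} .
\end{equation}
\end{lemma}

\begin{proof}
With $\lambda=\Re\nu$, the integrand is bounded by $\|f\|_1e^{(\lambda-\rho')H'(xn)}$. The function $H'(xn)-H'(n)$ takes its values in $H'(xK)$, so it is bounded for $x$ in a compact set. If $\lambda$ lies in the convex hull of finitely many real $\lambda_j\in\Omega$, then $e^{\lambda H'}\le\sum_je^{\lambda_jH'}$. Thus there is an integrable majorant, locally uniformly in $(\nu,x)$. By Lemma \ref{l:ops}(b) the same is true for all left derivatives. This gives smoothness, holomorphy and \eqref{e:Lu}.

The transformation rule under $N_0=N_P\sN$ follows from \eqref{e:rule}, since conjugation by $\sN$ preserves $dn$ and $\chi|_{N_P}$. It is therefore enough to prove \eqref{e:dom} for $x=ka$. Since $H'(kan)=H'(ana^{-1})+\log a$, we have
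\[
\int_{N_P}e^{(\lambda-\rho')H'(kan)}\,dn=a^{\lambda-\rho'-2\rho_P}\,\mathbf c(\lambda)=a^{\lambda-\rho}\,\mathbf c(\lambda).
\]
Now use \eqref{e:GK}.
\end{proof}

\section{Generation by Whittaker vectors}\label{s:gen}

Let $h\in\fa\cap[\fg,\fg]$ be defined by $\alpha(h)=1$ for all $\alpha\in\Delta$, and let $\fg^j$ be the eigenspace of $\ad h$ for the eigenvalue $j$. Then $\fn_0=\bigoplus_{j\ge1}\fg^j$. Let $\cP(N_0)$ be the algebra of complex functions on $N_0$ that are polynomial in exponential coordinates. We grade it by giving degree $j$ to the linear coordinates on $\fg^j$. Thus $p$ is homogeneous of degree $k$ if and only if $p(a_tna_{-t})=e^{kt}p(n)$, where $a_t=\exp th$. The same terminology applies to vector valued polynomials.

For $Y\in\fg^{1-j}$, with $j\ge1$, let $Y_i(n)$ be the component of $\Ad(n)Y$ in $\fg^i$. It is homogeneous of degree $i+j-1$ in $n$. In particular,
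\[
p_Y(n):=\chi_*(Y_1(n))
\]
is homogeneous of degree $j$.

\begin{lemma}\label{l:pY}
The functional $\chi_*$ vanishes on $\fg^i$ for $i\ge2$. The functions $p_Y$, for $Y\in\fg^{1-j}$ and $j\ge1$, generate the unital algebra $\cP(N_0)$.
\end{lemma}

\begin{proof}
By regularity, $\chi_*=\sqrt{-1}\,B(X_-,\,\cdot\,)$ on $\fg^1$, where $X_-=\sum_{\alpha\in\Delta}X_{-\alpha}$ with $0\ne X_{-\alpha}\in\fg_{-\alpha}$. The difference of two distinct simple roots is not a root, so $[\theta X_{-\alpha},X_-]=[\theta X_{-\alpha},X_{-\alpha}]$. These elements form a basis of $\fa\cap[\fg,\fg]$. Hence $[X_+,X_-]=2h$ for some $X_+\in\fg^1$, and $(2h,X_+,X_-)$ is an $\mathfrak{sl}_2$-triple. It follows that $\fg^i=[X_+,\fg^{i-1}]\subset[\fn_0,\fn_0]$ for $i\ge2$, which gives the first assertion. It also follows that $\ad X_-$ is injective on $\fg^j$ for $j\ge1$. Therefore the functionals
\[
X\mapsto\chi_*([X,Y])=\sqrt{-1}\,B([X_-,X],Y)\qquad(Y\in\fg^{1-j})
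\]
span the complexified dual of $\fg^j$. If $n=\exp(X_1+X_2+\cdots)$ with $X_l\in\fg^l$, then $p_Y(n)$ is the sum of $\chi_*([X_j,Y])$ and a polynomial in $X_1,\dots,X_{j-1}$. By induction on $j$, the algebra generated by the $p_Y$ contains all linear coordinates.
\end{proof}

\begin{prop}[Kostant, Lynch]\label{p:gen}
Let $\cM$ be a $U(\fg)$-module, equipped with a representation $\omega$ of $N_0$, such that for all $v\in\cM$:
\begin{enumerate}
\item[\rm(a)] the map $\hat v:n\mapsto\omega(n)v$ belongs to $\cP(N_0)\otimes\cM$;
\item[\rm(b)] $d\omega(Z)v=Zv+\chi_*(Z)v$ for $Z\in\fn_0$;
\item[\rm(c)] $\omega(n)Yv=(\Ad(n)Y)\,\omega(n)v$ for $Y\in\fg$ and $n\in N_0$.
\end{enumerate}
Then $\cM$ is generated over $U(\fg)$ by the space $\cM^{N_0}$ of $\omega$-fixed vectors.
\end{prop}

\begin{proof}
Let $\cM_k$ be the space of $v$ for which $\hat v$ has degree at most $k$. For such $v$, let $\hat v_k$ be the homogeneous component of degree $k$ of $\hat v$. Note that $\cM_{-1}=0$ and $\cM_0=\cM^{N_0}$, and that $\hat v_k=0$ if and only if $v\in\cM_{k-1}$.

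Let $v\in\cM_k$. For $Z\in\fg^i$ with $i\ge1$ we have $d\omega(Z)\hat v(n)=\frac{d}{dt}\big|_{t=0}\hat v(\exp(tZ)n)$. The vector field on the right is homogeneous of degree $-i$. Hence
\begin{equation}\label{e:lower}
\deg\,[d\omega(Z)\hat v]\le k-i .
\end{equation}
In particular $d\omega(Z)\hat v_k=0$, so that $\hat v_k\in\cP(N_0)\otimes\cM^{N_0}$.

Now let $Y\in\fg^{1-j}$ with $j\ge1$. By (c), (b) and the first assertion of Lemma \ref{l:pY},
\[
\widehat{Yv}(n)=\sum_{i\le0}Y_i(n)\,\hat v(n)+\sum_{i\ge1}d\omega(Y_i(n))\,\hat v(n)-p_Y(n)\,\hat v(n).
\]
The first sum has degree at most $k+j-1$. By \eqref{e:lower}, so has the second. Hence $Yv\in\cM_{k+j}$, and
\[
(\widehat{Yv})_{k+j}=-p_Y\,\hat v_k .
\]
We apply this repeatedly, starting from a vector $w\in\cM^{N_0}$. By Lemma \ref{l:pY}, for every homogeneous polynomial $p$ of degree $k$ there is an element of $\cM_k\cap U(\fg)w$ with leading component $p\otimes w$. Consequently $\cM_k\subset U(\fg)\cM^{N_0}+\cM_{k-1}$, and the result follows by induction on $k$.
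\end{proof}

\section{The functional equation}\label{s:fe}

Let $\cR$ be the algebra of functions on $G$ generated by the matrix coefficients of $\Ad$. Put
\[
\mu=4\rho_P,\qquad Q(x)=e^{-\mu H'(x)} .
\]
The sets $\Omega+\ell\mu$, for $\ell\in\mathbb Z$, are convex and open. They decrease with $\ell$, and their union is $\faPdc$.

\begin{thm}[Functional equation]\label{t:fe}
There exist finitely many functions $c_i\in\cR$ and polynomial operators $S_i$ such that, for all $f\in\cT$ and $\nu\in\Omega$,
\begin{equation}\label{e:fe}
W(f,\nu)=\sum_ic_i\;W(S_i(\nu)f,\nu+\mu).
\end{equation}
\end{thm}

The proof is prepared by three lemmas.

\begin{lemma}\label{l:Q}
The function $Q$ belongs to $\cR$. Every polynomial on $N_P$ is bounded by a constant multiple of a power of $Q$.
\end{lemma}

\begin{proof}
Let $e_0\in\bigwedge\fg$ be a unit vector spanning the top exterior power of $\bar\fn_P$. It is fixed by $N'$ and has $\fa$-weight $-2\rho_P$. Hence $Q(x)=|\Ad(x)e_0|^2$, which belongs to $\cR$.

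For $n\in N_P$, write $\Ad(n)e_0=e_0+\sum_{j\ge1}v_j(n)$ with $v_j$ homogeneous of degree $j$. The terms lie in distinct eigenspaces of $h$, so $Q(n)=1+\sum_j|v_j(n)|^2$. If all $v_j(n)$ vanish, then $n$ normalizes $\bar\fn_P$, so that $n\in N_P\cap\bar P=\{e\}$. Outside a compact set we may write $n=a_tn_1a_{-t}$ with $t\ge0$ and $|\log n_1|=1$. By homogeneity and compactness, $Q(n)\ge\varepsilon e^{2t}$ for some $\varepsilon>0$, whereas a polynomial of degree $k$ is $O(e^{kt})$.
\end{proof}

For $D\in\cP(N_P)\otimes U(\fg)$, viewed as a polynomial map $N_P\to U(\fg)$, we put
\[
T_D(f,\nu)(x)=\int_{N_P}\chi(n)\,[R_{D(n)}f_\nu](xn)\,dn .
\]
By \eqref{e:LR} and Lemmas \ref{l:ops}(b) and \ref{l:Q}, there is an $\ell\in\N$, depending only on $D$, such that the integrand is bounded by a multiple of
\[
Q(n)^\ell e^{(\Re\nu-\rho')H'(n)}=e^{(\Re\nu-\ell\mu-\rho')H'(n)},
\]
locally uniformly in $(\nu,x)$. The same holds for its left derivatives in $x$. Thus, for $\nu\in\Omega+\ell\mu$, the integral converges absolutely and may be differentiated in $x$ under the integral sign.

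Let $\cM$ be the space of the $T_D$ with $D\in\cP(N_P)\otimes U(\fm_{1P})$. Its elements are regarded as functions of $(f,\nu,x)$, and two of them are identified if they agree on $\cT\times(\Omega+\ell\mu)\times G$ for some $\ell$. We let $\fg$ act in the variable $x$ by $R$, and we put $\omega(n)=\chi(n)R_n$ for $n\in N_0$.

\begin{lemma}\label{l:M}
These actions preserve $\cM$ and satisfy the hypotheses of Proposition \ref{p:gen}.
\end{lemma}

\begin{proof}
For $X\in\fg$ we have $R_XT_D=T_{D_1}$, where $D_1(n)=(\Ad(n)^{-1}X)\,D(n)$. Thus $R_XT_D$ is a finite sum of integrals
\[
\int_{N_P}\chi(n)\,p(n)\,[R_YR_Ef_\nu](xn)\,dn,
\]
with $p\in\cP(N_P)$, $E\in U(\fm_{1P})$, and $Y$ in one of $\fm_{1P}$, $\bar\fn_P$, $\fn_P$. In the first case the integral is of the required form. In the second case it vanishes, since $R_Ef_\nu$ is right $\bar N_P$-invariant. In the third case it equals
\[
-\int_{N_P}\chi(n)\,[R_Yp+\chi_*(Y)p](n)\,[R_Ef_\nu](xn)\,dn,
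\]
which is again of the required form. This integration by parts is justified for $\nu\in\Omega+\ell\mu$ with $\ell$ large, since then $n\mapsto\chi(n)p(n)[R_Ef_\nu](xn)$ and its derivative along $Y$ are both integrable on the unimodular group $N_P$.

Next, let $n_0=n_1n_2$ with $n_1\in N_P$ and $n_2\in\sN$. By \eqref{e:rule},
\begin{equation}\label{e:n2}
R_{n_2}R_Ef_\nu=\chi(n_2)^{-1}R_{\Ad(n_2)E}\,f_\nu\qquad(E\in U(\fm_{1P})).
\end{equation}
Substituting $n_0^{-1}nn_2$ for $n$ in the integral for $T_D(f,\nu)(xn_0)$, we obtain
\begin{equation}\label{e:omega}
\omega(n_0)T_D=T_{D'},\qquad D'(n)=\Ad(n_2)\,D(n_0^{-1}nn_2).
\end{equation}
Since $D'$ depends polynomially on $n_0$, condition (a) holds. Conditions (b) and (c) are identities for the right regular representation on smooth functions.
\end{proof}

\begin{lemma}\label{l:wh}
Every element of $\cM^{N_0}$ is of the form $(f,\nu)\mapsto W(S(\nu)f,\nu)$, with $S$ a polynomial operator.
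\end{lemma}

\begin{proof}
We first show, for $D\in\cP(N_P)\otimes U(\fm_{1P})$, that
\begin{equation}\label{e:inj}
T_D=0\ \text{ in }\cM\quad\Longrightarrow\quad R_{D(n)}f_\nu=0\ \text{ for all }n\in N_P,\ f\in\cT,\ \nu\in\faPdc .
\end{equation}
Fix $x\in G$ and $\vartheta_0\in C_c^\infty(N_P)$. The map $n\mapsto xn\bar P$ is an open embedding, so there is a $\vartheta\in C^\infty(G/\bar P)$ with $\vartheta(xn)=\vartheta_0(n)$. Multiplication by $\vartheta$ preserves $\cT$ and commutes with $R_{D(n)}$. For $\nu\in\Omega+\ell\mu$ with $\ell$ large, we therefore have
\[
0=T_D(\vartheta f,\nu)(x)=\int_{N_P}\vartheta_0(n)\,\chi(n)\,[R_{D(n)}f_\nu](xn)\,dn .
\]
Since $\vartheta_0$ and $x$ are arbitrary, $R_{D(n)}f_\nu=0$ for these $\nu$, and by holomorphy for all $\nu$. This proves \eqref{e:inj}.

Now assume that $T_D$ is fixed by $\omega$, and put $E=D(e)$. We apply \eqref{e:inj} to $D'-D$, with $D'$ as in \eqref{e:omega}. Taking $n_2=e$ and $n_1=n$, we find $R_{D(n)}f_\nu=R_Ef_\nu$, so that $T_D=T_E$. Taking $n_1=n=e$, we find $R_{\Ad(n_2)E}f_\nu=R_Ef_\nu$. In view of \eqref{e:n2}, the element $E$ satisfies the hypothesis of Lemma \ref{l:ops}(c), and the result follows.
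\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fe}]
Since $Q\in\cR$, there is a finite expansion $Q(xn)=\sum_jb_j(x)p_j(n)$ for $x\in G$ and $n\in N_P$, with $b_j\in\cR$ and $p_j\in\cP(N_P)$. From $f_\nu=Qf_{\nu+\mu}$ we obtain, for $\nu\in\Omega+\ell\mu$ with $\ell$ large,
\[
W(f,\nu)=\sum_jb_j\;T_{p_j\otimes1}(f,\nu+\mu).
\]
By Proposition \ref{p:gen} and Lemmas \ref{l:M} and \ref{l:wh}, each $T_{p_j\otimes 1}$ is a finite sum of elements of the form $(f,\nu)\mapsto R_uW(S(\nu)f,\nu)$, with $u\in U(\fg)$. By \eqref{e:LR}, the operator $R_u$ is a linear combination of operators $L_{u'}$ with coefficients in $\cR$. By \eqref{e:Lu}, each $L_{u'}$ can be absorbed into the polynomial operator. This gives \eqref{e:fe} on $\Omega+\ell\mu$ for some $\ell$. Both sides are holomorphic on the connected set $\Omega$, so they agree there.
\end{proof}

\section{Holomorphy and uniformly tempered estimates}\label{s:temp}

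With $c_i$ as in Theorem \ref{t:fe}, we fix $b\ge0$ such that $c_i(ka)=O(e^{b|\log a|})$ on $K\times A$, for all $i$. We also fix $\gamma>0$ such that $\gamma\inp{\mu}{\alpha}\ge\max(1,|\alpha|)$ for all $\alpha\in\Sigma_P$, and put
\[
s=1+\gamma(|\mu|+b).
\]

\begin{prop}\label{p:hol}
For $f\in\cT$, the map $\nu\mapsto W(f,\nu)$ extends to a holomorphic map $\faPdc\to C^\infty(G/N_0:\chi)$, for which \eqref{e:Lu} remains valid. For each $\ell\in\N$ there exist $N\in\N$ and a continuous seminorm $\sn$ on $\cT$ such that
\begin{equation}\label{e:mod}
|W(f,\nu)(x)|\le\sn(f)\,(1+|\nu|)^N\,\delta(\nu+\ell\mu)^{-d}\,e^{(\Re\nu+\ell\mu-\rho)H(x)}\,e^{\ell b|H(x)|}
\end{equation}
for all $f\in\cT$, $x\in G$ and $\nu\in\Omega-\ell\mu$.
\end{prop}

\begin{proof}
Iterating \eqref{e:fe}, we obtain a finite sum
\[
W(f,\nu)=\sum_Ic_I\;W(S_I(\nu)f,\nu+\ell\mu)\qquad(\nu\in\Omega),
\]
in which each $S_I$ is a polynomial operator and each $c_I$ is a product of $\ell$ of the functions $c_i$. The right-hand side is holomorphic on $\Omega-\ell\mu$, with values in $C^\infty(G)$. As $\ell$ is arbitrary, this gives the extension. The transformation rule under $N_0$ and the identity \eqref{e:Lu} persist by analytic continuation. For $x\in KA$, the estimate \eqref{e:mod} follows by applying \eqref{e:dom} to each term. Both sides of \eqref{e:mod} are right $N_0$-invariant, so it holds on $G$.
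\end{proof}

\begin{thm}\label{t:temp}
For every $r>0$ and $u\in U(\fg)$ there exist $N\in\N$ and a continuous seminorm $\sn$ on $\cT$ such that
\begin{equation}\label{e:temp}
|L_uW(f,\nu)(x)|\le\sn(f)\,(1+|\nu|)^N(1+|H(x)|)^d\,e^{-\rho H(x)+s|\Re\nu||H(x)|}
\end{equation}
for all $f\in\cT$, $x\in G$ and $\nu\in\faPdc$ with $|\Re\nu|\le r$.
\end{thm}

\begin{proof}
By \eqref{e:Lu} we may assume that $u=1$. Fix an integer $\ell\ge\gamma(r+1)$, and let $N$ and $\sn$ be as in \eqref{e:mod}. Given $f$, $x$ and $\nu$, put
\[
y=|H(x)|,\qquad t=\gamma\Big(|\Re\nu|+\frac1{1+y}\Big),\qquad\lambda=\Re\nu+t\mu .
\]
Then $0<t\le\ell$. By the choice of $\gamma$ we have $\lambda\in\Omega$ and $\delta(\lambda)\ge(1+y)^{-1}$. On the strip $0\le\Re z\le\ell$ we consider the holomorphic function
\[
\Phi(z)=(1+z)^{-N}e^{-byz}\,e^{\rho H(x)}\,W(f,\nu_z)(x),\qquad\nu_z=\nu+(t-z)\mu .
\]
There we have $1+|\nu_z|\le C(1+|\nu|)\,|1+z|$, with $C$ depending only on $\ell$ and $\mu$. Moreover, $\Re\nu_z+\ell\mu=\lambda+(\ell-\Re z)\mu$ stays in a compact subset of $\Omega$. Hence $\Phi$ is bounded on the strip, by \eqref{e:mod}.

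On the line $\Re z=0$ we have $\Re\nu_z=\lambda$, and we apply \eqref{e:dom}. On the line $\Re z=\ell$ we have $\Re\nu_z+\ell\mu=\lambda$, and we apply \eqref{e:mod}; its factor $e^{\ell by}$ is cancelled by $|e^{-byz}|$. On both lines we find
\[
|\Phi(z)|\le\sn'(f)\,(1+|\nu|)^N(1+y)^d\,e^{|\lambda|y},
\]
with a continuous seminorm $\sn'$ that is independent of $x$ and $\nu$. A bounded holomorphic function on a strip is bounded by its supremum on the boundary, so this estimate also holds at $z=t$. Since $\nu_t=\nu$, we obtain
\[
e^{\rho H(x)}|W(f,\nu)(x)|\le(1+\ell)^N\,\sn'(f)\,(1+|\nu|)^N(1+y)^d\,e^{(|\lambda|+bt)y}.
\]
Finally, $ty\le\gamma(|\Re\nu|\,y+1)$, so that
\[
(|\lambda|+bt)\,y\le|\Re\nu|\,y+(|\mu|+b)\,ty\le s\,|\Re\nu|\,y+\gamma(|\mu|+b).
\]
This proves \eqref{e:temp}.
\end{proof}

\section{Uniform temperedness of the Whittaker integral}\label{s:main}

Let $(\tau,V_\tau)$ be a finite dimensional unitary representation of $K$. The Whittaker Schwartz space $\cC_P$ consists of the smooth functions $\psi:M_P\to V_\tau$ such that
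\[
\psi(kmn)=\chi(n)^{-1}\tau(k)\psi(m)\qquad(k\in K\cap M_P,\ n\in\sN)
\]
and such that the seminorms
\[
\sup_{m\in M_P}\,(1+|H(m)|)^j\,e^{\rho H(m)}\,\|L_v\psi(m)\|\qquad(j\in\N,\ v\in U(\fm_P))
\]
are finite. The space $\cA_{2,P}$ is the finite dimensional subspace of $\cC_P$ attached to the discrete series of $M_P$, equipped with the $L^2$-norm. We only use that it is a finite dimensional subspace of $\cC_P$.

For $\psi\in\cC_P$ we define the smooth function $\tilde\psi:G\to V_\tau$ by
\[
\tilde\psi(kma\bar n)=a^{\rho_P}\tau(k)\psi(m)\qquad(k\in K,\ m\in M_P,\ a\in A_P,\ \bar n\in\bar N_P).
\]
Harish-Chandra's Whittaker integral \cite[\S 1.7]{HC} is defined, for $\nu\in\Omega$, by
\[
\Wh(P,\psi,\nu)(x)=\int_{N_P}\chi(n)\,e^{\nu H'(xn)}\,\tilde\psi(xn)\,dn .
\]

\begin{thm}[Uniformly tempered estimate]\label{t:main}
For $\psi\in\cC_P$, the map $\nu\mapsto\Wh(P,\psi,\nu)$ extends holomorphically to $\faPdc$, with values in the left $\tau$-spherical functions in $C^\infty(G/N_0:\chi)\otimes V_\tau$. For every $r>0$ and $u\in U(\fg)$ there exist $N\in\N$ and a continuous seminorm $\sn$ on $\cC_P$ such that
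\[
\|L_u\Wh(P,\psi,\nu)(x)\|\le\sn(\psi)\,(1+|\nu|)^N(1+|H(x)|)^d\,e^{-\rho H(x)+s|\Re\nu||H(x)|}
\]
for all $\psi\in\cC_P$, $x\in G$ and $\nu\in\faPdc$ with $|\Re\nu|\le r$. For $\psi\in\cA_{2,P}$, the factor $\sn(\psi)$ may be replaced by $C\|\psi\|$.
\end{thm}

\begin{proof}
We claim that $\psi\mapsto\tilde\psi$ maps $\cC_P$ continuously into $\cT\otimes V_\tau$. The rule \eqref{e:rule} is clear. On $M_P$ we have $\rho'H'=\rho H$, and for $k\in K$ and $m\in M_P$,
\[
L_u\tilde\psi(km)=\tau(k)\,L_{\Ad(k)^{-1}u}\,\tilde\psi(m).
\]
It therefore suffices to bound $e^{\rho H}L_u\tilde\psi$ on $M_P$, for each $u$. We use the decomposition $U(\fg)=U(\bar\fn_P+\fa_P)\,U(\fm_P)\,U(\fk)$. The last factor acts on $\tilde\psi$ through $\tau$. By \eqref{e:LR}, the first factor acts by scalars at the points of $M_P$, on any function satisfying \eqref{e:rule}. Thus the restriction of $L_u\tilde\psi$ to $M_P$ is a finite sum $\sum_jA_jL_{v_j}\psi$, with $A_j\in\operatorname{End}(V_\tau)$ and $v_j\in U(\fm_P)$ independent of $\psi$. This proves the claim.

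Now $\Wh(P,\psi,\nu)=W(\tilde\psi,\nu)$, componentwise, and we apply Proposition \ref{p:hol} and Theorem \ref{t:temp}. Sphericality is clear for $\nu\in\Omega$ and persists by analytic continuation. The last assertion follows from the finite dimensionality of $\cA_{2,P}$.
\end{proof}

\begin{rem}
Theorem \ref{t:main} contains Proposition 16.1 and Theorem 16.2 of \cite{B}. In the statement of the latter, the last exponent is printed as $s|\Re\nu|$, while the proof given there yields $s|\Re\nu||H(x)|$. The factor $|H(x)|$ cannot be omitted: for $G=A=\R_{>0}$ the Whittaker integral is $a\mapsto a^\nu\psi$.
\end{rem}

\section{Jacquet integrals of smooth vectors}\label{s:jac}

Theorem \ref{t:temp} involves no $K$-finiteness, so it also applies to Jacquet integrals. Let $(\sigma,V)$ be a smooth Fr\'echet representation of $M_P$. Let $\eta\in V'$ be a Whittaker functional, so that $\eta\circ\sigma(n)=\chi(n)\eta$ for $n\in\sN$. We assume that for some continuous seminorm $q$ on $V$,
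\begin{equation}\label{e:eta}
|\eta(\sigma(m)^{-1}v)|\le e^{-\rho H(m)}q(v)\qquad(m\in M_P,\ v\in V).
\end{equation}
Let $I$ be the Fr\'echet space of smooth $\varphi:G\to V$ with $\varphi(xma\bar n)=a^{\rho_P}\sigma(m)^{-1}\varphi(x)$. The induced representation $\pi_\nu$ in $I$ is defined by $(\pi_\nu(x)\varphi)_\nu=L_x\varphi_\nu$, where $\varphi_\nu=e^{\nu H'}\varphi$. For $\nu\in\Omega$, the Jacquet integral is the functional
\[
J_\nu(\eta):\ \varphi\mapsto\int_{N_P}\chi(n)\,\eta(\varphi_\nu(n))\,dn .
\]

\begin{cor}\label{c:jac}
The map $\nu\mapsto J_\nu(\eta)$ has a weakly holomorphic extension $\faPdc\to I'$. The functions $x\mapsto J_\nu(\eta)(\pi_\nu(x)^{-1}\varphi)$ satisfy the estimates \eqref{e:temp}, with $\sn(f)$ replaced by a continuous seminorm of $\varphi\in I$.
\end{cor}

\begin{proof}
Since $L_u(\eta\circ\varphi)(km)=\eta(\sigma(m)^{-1}L_u\varphi(k))$, it follows from \eqref{e:eta} that $\varphi\mapsto\eta\circ\varphi$ maps $I$ continuously into $\cT$. The extension is given by $J_\nu(\eta)(\varphi)=W(\eta\circ\varphi,\nu)(e)$, and is locally equicontinuous by \eqref{e:temp}. The identity $J_\nu(\eta)(\pi_\nu(x)^{-1}\varphi)=W(\eta\circ\varphi,\nu)(x)$ holds on $\Omega$, hence everywhere by analytic continuation. Now apply Theorem \ref{t:temp}.
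\end{proof}

We conclude by recovering the version of the estimate for general families, \cite[Thm.~15.5]{B}. Let $V$ be the space of smooth vectors of a discrete series representation of $M_P$. For this last corollary only, we quote the following from \cite[\S\S 15.2--15.4]{W2}. The Whittaker functionals $\eta\in V'$ form a finite dimensional space, and each of them satisfies \eqref{e:eta}. For every $\nu$, each $j\in I'$ with $j\circ\pi_\nu(n)=\chi(n)j$ for all $n\in N_0$ is of the form $J_\nu(\eta)$.

\begin{cor}
For $|\Re\nu|<r$, let $j_\nu\in I'$ satisfy $j_\nu\circ\pi_\nu(n)=\chi(n)j_\nu$ for $n\in N_0$. Assume that $|j_\nu(\varphi)|\le(1+|\nu|)^{N_1}\sn_1(\varphi)$ for some $N_1$ and some continuous seminorm $\sn_1$. Then, for $|\Re\nu|<r$, the functions $x\mapsto j_\nu(\pi_\nu(x)^{-1}\varphi)$ satisfy the estimates of Corollary \ref{c:jac}.
\end{cor}

\begin{proof}
Write $j_\nu=J_\nu(\eta_\nu)$, and fix $\vartheta\in C_c^\infty(N_P)$ with $\int\chi\vartheta\,dn=1$. For $v\in V$, let $\varphi^{v,\nu}\in I$ be supported in $N_P\bar P$ and equal to $e^{-\nu H'}\vartheta\otimes v$ on $N_P$. For every $\eta$ we have $J_\nu(\eta)(\varphi^{v,\nu})=\eta(v)$, first on $\Omega$ and then by continuation. Hence $\eta_\nu(v)=j_\nu(\varphi^{v,\nu})$. For $|\Re\nu|<r$, the seminorm $\sn_1(\varphi^{v,\nu})$ grows at most polynomially in $\nu$. The same is therefore true of the coordinates of $\eta_\nu$ in a basis of Whittaker functionals. It remains to apply Corollary \ref{c:jac} to the elements of that basis.
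\end{proof}

\end{document}
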